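\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\CM}{\mathcal M}
\newcommand{\CL}{\mathcal L}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CG}{\mathcal G}
\newcommand{\WM}{\widetilde{\mathcal M}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\wdcl}{\widetilde{\operatorname{dcl}}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title[Disjoint and injective cone decompositions]
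{Disjoint and injective cone decompositions in expansions of o-minimal structures by a small set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\WM=\la\CM,P\ra$ be an expansion of an o-minimal group by a small set. Eleftheriou, G\"unayd\i n and Hieronymi proved, under two further tameness conditions, that every definable set is a finite union of `cones'. We replace both conditions by a single one, on open subsets of the line, which is necessary and sufficient. We show that the cones can be taken disjoint. If $P$ is dense, then $n+1$ of them suffice for a subset of $M^n$, and this bound is optimal. We also determine when the cones can be parametrized injectively: this is possible in all tame expansions of models of an o-minimal theory if and only if the theory has weak canonical bases. It is possible over $\R_{\exp}$, and impossible in dense pairs of models of the theories of $\R_{\rm an}$ and $\R_{\rm an,exp}$.
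\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of an ordered structure rests on a normal form for its definable sets. In an o-minimal structure this is cell decomposition \cite{vdd-book}, and in a semi-bounded one there is a finer decomposition into cones \cite{ed}. Eleftheriou, G\"unayd\i n and Hieronymi \cite{egh} found such a normal form for tame expansions $\WM=\la\CM,P\ra$ of an o-minimal group $\CM$ by a dense set $P$. Their setting includes dense pairs \cite{vdd-dense}, dense independent sets and groups with the Mann property. In this paper we determine the exact range of their theorem, make the decomposition disjoint, and characterize when its pieces can be parametrized injectively.

Let us first recall what is known. Write $\CL$ for the language of $\CM$. Roughly, a \emph{$k$-cone} is a set
\[
h\Big(\bigcup_{g\in S}\{g\}\times J_g\Big),
\]
where $S$ is small, each $J_g$ is an open cell in $M^k$ with small sets removed fiberwise, and $h$ is an $\CL$-definable continuous map with every $h(g,-)$ injective. It is a \emph{strong cone} if $h$ is injective on the whole family, and a \emph{product cone} if $J_g$ does not depend on $g$. The Structure Theorem \cite[Theorem 5.1]{egh} states that every definable set is a finite union of cones, which can be chosen so that a given definable function is `fiber $\CL$-definable' on each. It assumes that (I) $P$ is small, (II) $\WM$ is near model complete, and (III) closures of definable sets are $\CL$-definable, with control of parameters.

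Whether the cones can be taken disjoint was left open in \cite[Remark 5.2(3)]{egh}. A decomposition into disjoint strong cones was derived from an additional `Choice Property' \cite[Theorem 5.12]{egh}. That property fails in a certain linear dense pair \cite[Section 5.2]{egh}, and it was established in \cite{egh2} when $\CM$ is an ordered vector space or a pure real closed field, or $P$ is a dense independent set. Eleftheriou \cite{el-prod} showed that product cones suffice if $\CM$ expands a field and do not suffice if $\CM$ is linear, leaving the intermediate case open. For expansions by discrete sets, a related structure theorem is due to Tychonievich \cite{ty}.

We now describe our results. We assume only (I), and we allow $\WM$ to carry arbitrary further relations on $P$. In Section \ref{sec-setting} we introduce a condition (O) on open definable subsets of $M$. It follows from (III). If $P$ is dense, it just says that every nowhere dense $A$-definable subset of $M$ is contained in $\dcl(A\cup P)$.\medskip

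\noindent\textbf{Structure Theorem (\ref{thm-iff}, \ref{thm-disjoint}).} \emph{Assume that $P$ is small.}
\begin{enumerate}
\item \emph{Condition \textup{(O)} holds if and only if, for every $A$, every $A$-definable set is a finite union of $A$-definable cones.}
\item \emph{Assume \textup{(O)}, and that $P$ is unbounded (for instance, dense) or $\CM$ expands a real closed field. Let $F:X\sub M^n\to M^r$ be $A$-definable. Then}
\[
X=C_0\sqcup C_1\sqcup\dots\sqcup C_n,
\]
\emph{where each $C_k$ is empty or an $A$-definable $k$-cone with respect to which $F$ is fiber $\CL_A$-definable.}
\item \emph{If, moreover, $P$ is dense and $\CM$ is not linear, then the $C_k$ can be taken to be product cones.}
\end{enumerate}\medskip

The number $n+1$ is optimal. In the case not covered by (2), we still obtain a finite disjoint union whenever $\dcl(A)$ contains a bound for $P$, and (III) guarantees this. Hence \emph{disjointness holds in the full setting of} \cite{egh}. Statement (3) settles the case left open in \cite[Remark 1.2]{el-prod}. Dropping (II) is a real gain: we show that (I) and (III) do not imply it, answering \cite[Remark 2.3(iii)]{egh}. Moreover, (O) holds in structures such as $\la\R,<,+,\cdot,2^{\Z}\ra$, where (III) fails.

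The strongest form one could ask for is a decomposition into disjoint \emph{strong} cones. In view of \cite{egh2}, one might expect it at least when $\CM$ expands a field. This is false, and the obstruction can be identified exactly, which answers \cite[Question 5.13]{egh}.\medskip

\noindent\textbf{Strong Structure Theorem (\ref{thm-strong}, \ref{thm-T}, \ref{cor-examples}).} \emph{Under \textup{(I)} and \textup{(III)}, decomposition into disjoint strong cones is equivalent to the Choice Property. For a complete o-minimal theory $T$ of ordered groups, the following are equivalent:}
\begin{enumerate}
\item \emph{$T$ has weak canonical bases;}
\item \emph{this decomposition holds in every expansion satisfying \textup{(I)} and \textup{(III)};}
\item \emph{this decomposition holds in dense pairs of models of $T$.}
\end{enumerate}
\emph{These conditions hold for $\R_{\exp}$. They fail for $\R_{\rm an}$ and for $\R_{\rm an,exp}$.}\medskip

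Weak canonical bases (Definition \ref{def-wcb}) were studied by Adler \cite{ad} and Pillay \cite{pi}. It is known from there that an o-minimal theory need not have them, by a linear example going back to Loveys and Peterzil \cite{lp}. Our negative examples adapt that mechanism, which also underlies \cite[Section 5.2]{egh}. A condition close to our (CB) below appears in Eleftheriou's study of imaginaries in the induced structure on $P$ \cite{el-small}. The positive result for $\R_{\exp}$ rests on Ax's theorem \cite{ax}, in the form given by Kirby \cite{ki}.

We next indicate the main ideas. In Section \ref{sec-small} we show that (O) forces every formula to be equivalent to one whose quantifiers range over $P$, apart from those inside $\CL$-formulas. This replaces (II). Reductions of this kind were used by Casanovas and Ziegler \cite{cz} and by Friedman and Miller \cite{fm}. In Section \ref{sec-cones} we describe cones by `charts', which only record their generic points. The key step is Lemma \ref{merge}: two bounded charts can be joined into one, by shrinking both to a small cube. So a single cone can absorb all points of maximal rank, and disjointness follows by induction on rank (Section \ref{sec-str}). Sections \ref{sec-strong} and \ref{sec-cb} treat strong cones. The Structure Theorem of \cite{egh} is not used.

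\section{The setting}\label{sec-setting}

Let $T$ be a complete o-minimal theory in a language $\CL$, expanding the theory of ordered abelian groups with a constant $1>0$. Let $\WM$ be a sufficiently saturated expansion of $\CM\models T$ by a set $P\sub M$ and by any collection, possibly empty, of relations on $P$. Parameter sets $A$ have cardinality below the degree of saturation. `$A$-definable' refers to $\WM$ and `$\CL_A$-definable' to $\CM$. The operator $\dcl$ and the dimension $\dim$ are those of $\CM$, and $\wdcl$ is definable closure in $\WM$. We use freely that $T$ has cell decomposition and definable choice and eliminates imaginaries, and that $\dcl$-closed sets are elementary substructures \cite{vdd-book}.

\subsection*{Notation-terminology}
We write $AB$ for $A\cup B$, $|x|$ for the maximum norm, $cl(X)$ for the closure of $X$, $\Gamma(F)$ for the graph of $F$, and $\pi_m$ for the projection onto the first $m$ coordinates. Fibers are denoted by subscripts. Put
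\[
\scl(A)=\dcl(AP),\qquad \rank(a/A)=\dim(a/AP).
\]
A tuple in $M^k$ is \emph{generic over $A$} if it has rank $k$ over $A$. A definable set is \emph{small over $A$} if it is contained in a power of $\scl(A)$, and \emph{small} if it is small over some $A$. By compactness, a set that is small over $A$ is covered by finitely many sets $f(P^m)$ with $f$ $\CL_A$-definable. We may assume that $|P|\geq 2$, by adding $0$ and $1$ to $P$ if needed. Then one such set suffices.

\subsection{Assumptions}
The conditions of \cite{egh} are the following.
\begin{itemize}
\item[(I)] No set $f(P^m)$, with $f$ $\CL$-definable, contains an open interval.
\item[(II)] Every $A$-definable set is a boolean combination of sets defined by formulas $\exists z\in P^m\,\varphi(x,z)$, with $\varphi$ an $\CL_A$-formula.
\item[(III)] If $A\sm P$ is $\dcl$-independent over $P$, then the closure of every $A$-definable set is $\CL_A$-definable.
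\end{itemize}
Dense pairs satisfy all three \cite[Section 2.2]{egh}.

\begin{defn}
An \emph{$A$-interval} is an open interval with endpoints in $\scl(A)\cup\{\pm\infty\}$. A set $X\sub M$ is \emph{regular over $A$} if every $a\in M\sm\scl(A)$ lies in an $A$-interval $I$ such that $I\sm\scl(A)$ is contained in $X$ or disjoint from $X$.
\end{defn}

Our condition is:
\begin{itemize}
\item[(O)] For every $A$, every open $A$-definable subset of $M$ is regular over $A$.
\end{itemize}

\noindent\textbf{From now on we assume (I). The other conditions are assumed only where stated.} By saturation, every non-empty open $\CL$-definable set contains tuples generic over any given $A$.

\begin{lemma}\label{lem-O}$ $
\begin{enumerate}
\item Assume \textup{(III)}. Then the closure of every $A$-definable set is $\CL_{AP}$-definable, and \textup{(O)} holds. If $P$ is bounded, it has a bound in $\dcl(\emptyset)$.
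\item Assume that $P$ is dense or $\WM$ is definably complete. If, for all $A$, every nowhere dense $A$-definable subset of $M$ is small over $A$, then \textup{(O)} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $A_0$ is a basis of $A$ over $P$, then an $A$-definable set is $A_0P_0$-definable for some finite $P_0\sub P$, and (III) applies. For (O), use this for the complement of the open set. The last claim holds because $cl(P)$ is $\CL_\emptyset$-definable.

(2) Let $U$ be open and $A$-definable, and $a\notin\scl(A)$. The boundary of $U$ is closed and nowhere dense, so it is contained in $\scl(A)$. Hence some interval around $a$ is contained in $U$ or disjoint from it. If $P$ is dense, we can take its endpoints in $P$. If $\WM$ is definably complete, we can take the nearest boundary points, or $\pm\infty$.
\end{proof}

The converse of (2) follows from Proposition \ref{regular} below.

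\subsection{An example}
Let $\WM$ be elementarily equivalent to $\la\R,<,+,\cdot,2^{\Z}\ra$. Then (I) holds, since $2^\Z$ is countable, and (III) fails. By \cite{vdd-two}, $\WM$ eliminates quantifiers after naming the groups $2^{n\Z}$ and the function $\lambda$ that rounds positive elements down to $P$ and is $0$ elsewhere. Let $a\notin\scl(A)$. An $\CL_{AP}$-definable function is continuous at $a$, and it is constant near $a$ unless its value at $a$ is outside $\scl(A)$. Also, $\lambda$ is locally constant off $P\cup\{0\}$. By induction, every term with parameters in $A$ agrees near $a$ with an $\CL_{AP}$-definable function, and every atomic formula over $A$ has constant truth value near $a$. So $a$ lies in no nowhere dense $A$-definable set, and (O) holds by Lemma \ref{lem-O}(2).

\section{Small sets}\label{sec-small}

In this section we show that (O) propagates from open sets to all definable sets.

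\begin{lemma}\label{uniform}
Let $\{X_y\}_{y\in Y}$ be a $\emptyset$-definable family of subsets of $M$, with each $X_y$ regular over $y$. Then there is an $\CL_\emptyset$-definable $f$ such that, for $y\in Y$ and $D_y=f(P^m,y)$, every $a\in M\sm D_y$ lies in an open interval $I$ with endpoints in $D_y\cup\{\pm\infty\}$ such that $I\sm D_y$ is contained in $X_y$ or disjoint from it.
\end{lemma}
\begin{proof}
For a fixed pair $(a,y)$ some $f$ works. This is clear if $a\in\scl(y)$. Otherwise, regularity gives a $y$-interval $I\ni a$ such that $I\cap X_y$ or $I\sm X_y$ is small over $y$, and we choose $f$ so that $D_y$ contains this set and the finite endpoints of $I$. For fixed $f$, the required condition on $(a,y)$ is definable, and it persists when $D_y$ is enlarged. Now apply compactness.
\end{proof}

Besides the ordinary variables, we use variables $z,w$ ranging over $P$. The \emph{bounded formulas} are those built by means of $\neg$, $\vee$ and $\exists z\in P$ from $\CL$-formulas and from formulas $R(z)$, with $R$ one of the given relations on $P$. They are closed under substituting $\CL_\emptyset$-definable functions for ordinary variables. Every atomic formula is equivalent to a bounded one.

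\begin{prop}\label{regular}
Assume \textup{(O)}. Then every formula is equivalent to a bounded formula, and every $A$-definable subset of $M$ is regular over $A$.
\end{prop}
\begin{proof}
Let $\varphi(x,y)$ be bounded, where $x$ is one ordinary variable and $y$ is a tuple of variables of either kind. We prove the following by induction on $\varphi$.
\begin{enumerate}
\item[(a)] Each $\varphi(M,y)$ is regular over $y$.
\item[(b)] There is a bounded formula $\varphi^*(u,v,y)$ expressing that $\varphi(M,y)\cap(u,v)$ is not contained in $\scl(y)$.
\end{enumerate}
Here $u,v$ may be $\pm\infty$; strictly speaking, $\varphi^*$ stands for four formulas.

For an $\CL$-formula, (a) holds by o-minimality, and $\varphi^*$ says that $\varphi(M,y)\cap(u,v)$ has interior. The formulas $R(z)$ do not involve $x$, and disjunctions are immediate.

For $\neg\varphi$, (a) is clear. Let $D_y=f(P^m,y)$ be given by Lemma \ref{uniform} for $\varphi$. Then $(\neg\varphi)^*(u,v,y)$ can be taken to say that there are $u',v'\in D_y\cup\{\pm\infty\}$ such that $(u',v')$ meets $(u,v)$ and $\neg\varphi^*(u',v',y)$ holds. This is a bounded formula.

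Let $\psi(x,y)$ be $\exists z\in P\,\varphi(x,y,z)$. Since $\scl(yz)=\scl(y)$ for $z\in P$, we can take $\psi^*$ to be $\exists z\in P\,\varphi^*$. Let $U_y$ be the union of all intervals $(u,v)$ such that $(u,v)\sm\scl(y)\sub\varphi(M,y,z)$ for some $z\in P$. It is open, and it is $y$-definable by means of $(\neg\varphi)^*$. By (a) for $\varphi$, it agrees with $\psi(M,y)$ outside $\scl(y)$. So (O) gives (a) for $\psi$. This ends the induction.

Finally, with $f$ as in Lemma \ref{uniform},
\[
\exists x\,\varphi(x,y)\iff \varphi^*(-\infty,+\infty,y)\ \vee\ \exists w\in P^m\,\varphi(f(w,y),y).
\]
Indeed, if $\varphi(M,y)$ has a point outside $D_y$, then it contains $I\sm D_y$ for some interval $I$, and so it has a point outside $\scl(y)$. Hence every formula is equivalent to a bounded one, and (a) gives the second assertion.
\end{proof}

\begin{cor}\label{cor-small}
Assume \textup{(O)}. Then $\wdcl(A)\sub\scl(A)$. An $A$-definable set $X$ is small over $A$ if and only if no $\CL$-definable image of a power of $X$ contains an open interval.
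\end{cor}
\begin{proof}
An $A$-definable singleton is regular over $A$, so it lies in $\scl(A)$. In the second claim, `only if' follows from (I). If $X$ is not small over $A$, then one of its coordinate projections $Y$ contains $I\sm\scl(A)$ for some interval $I$. Then $Y-Y$ contains an interval around $0$.
\end{proof}

Thus, under (O), our notion of smallness is that of \cite[Definition 2.1]{egh}.

\begin{lemma}\label{local}
Assume \textup{(O)}. Let $X\sub M^k$ be $AP$-definable, and let $a\in X$ be generic over $A$. Then there is an open $\CL_{AP}$-definable set $B\ni a$ such that every point of $B$ that is generic over $A$ lies in $X$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write $a=(a',a_k)$. The set $X_{a'}$ is regular over $Aa'$. So there are $\CL_{AP}$-definable functions $\alpha,\beta$, possibly constantly $\pm\infty$, and an $\CL_A$-definable $f$, such that $\alpha(a')<a_k<\beta(a')$ and
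\[
(\alpha(x'),\beta(x'))\sm f(P^m,x')\sub X_{x'}
\]
holds for $x'=a'$. Apply the inductive hypothesis to the set of all $x'$ satisfying this inclusion, to get $B'\ni a'$. Since $a'$ is generic, we may shrink $B'$ so that $\alpha$ and $\beta$ are continuous on it. Let $B=\{(x',x_k):x'\in B',\ \alpha(x')<x_k<\beta(x')\}$.
\end{proof}

\section{Cones and charts}\label{sec-cones}

\subsection{Cones}
We recall the definitions of \cite[Section 4.1]{egh} in a condensed form.

\begin{defn}
Let $V\sub M^{m+k}$ be a cell whose fibers over $\pi_m(V)$ are open in $M^k$. A definable $\CJ\sub V$ is a \emph{uniform family of supercones with shell $V$} if
\begin{equation}\label{eq-diff}
\pi_{m+j}(V)_t\sm\pi_{m+j}(\CJ)_t
\end{equation}
is small for all $0<j\le k$ and $t\in\pi_{m+j-1}(\CJ)$. Suppose that $S=\pi_m(\CJ)$ is small and non-empty, that $h:V\to M^n$ is $\CL$-definable and continuous, and that $h(g,-)$ is injective on $V_g$ for each $g\in S$. Then $h(\CJ)$ is a \emph{$k$-cone}. It is a \emph{strong cone} if $h$ is injective on $\CJ$, and a \emph{product cone} if $\CJ$ has the form $S\times J$.

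The cone is \emph{$A$-definable} if $V$ and $h$ are $\CL_A$-definable, $\CJ$ is $A$-definable, $S$ is small over $A$, and each set \eqref{eq-diff} is small over $At$. A map $F$ is \emph{fiber $\CL_A$-definable} with respect to the cone if $F\circ h$ agrees on $\CJ$ with a continuous $\CL_A$-definable map on $V$.
\end{defn}

Under (O), the two smallness requirements over $A$ and $At$ are automatic, by Corollary \ref{cor-small}. For an $A$-definable $k$-cone and $g\in S$, the fiber $\CJ_g$ contains every point of $V_g$ generic over $A$, and $x\in V_g$ has the same rank as $h(g,x)$. Hence all points of the cone have rank at most $k$ over $A$, and those of rank $k$ are dense in it.

A \emph{cone decomposition} of an $A$-definable map $F:X\sub M^n\to M^r$ is a finite collection of $A$-definable cones with union $X$, with respect to each of which $F$ is fiber $\CL_A$-definable. We allow $r=0$, so this covers sets as well.

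\subsection{Charts}
Fix $A$ and an $A$-definable $F:X\sub M^n\to M^r$. In the rest of this section, rank and genericity are over $A$. For a given $k$, let $\CG$ be the collection of all sets
\[
G=\{x\in M^k: x_j\notin f_j(P^m,x_1,\dots,x_{j-1})\text{ for }j=1,\dots,k\},
\]
where the $f_j$ are $\CL_A$-definable. It is directed downwards, and its intersection is the set of generic tuples.

\begin{defn}
A \emph{$k$-chart} is a triple $(V,S,H)$, where
\begin{itemize}
\item $V\sub M^{m+k}$ is an $\CL_A$-definable cell with open fibers over $\pi_m(V)$,
\item $S\sub\pi_m(V)$ is non-empty, $A$-definable and small over $A$, and
\item $H=(h,h'):V\to M^n\times M^r$ is $\CL_A$-definable and continuous,
\end{itemize}
such that, for each $g\in S$, the map $h(g,-)$ is injective on $V_g$ and $H(g,x)\in\Gamma(F)$ for all generic $x\in V_g$. The \emph{range} of the chart is the image under $h$ of
\[
\{(g,x)\in V: g\in S,\ x\text{ generic}\}.
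\]
The chart is \emph{injective} if $h$ is injective on this set. It is \emph{bounded} if $V_g$ and $H(g,V_g)$ are bounded for every $g\in\pi_m(V)$.
\end{defn}

\begin{lemma}\label{chart-cone}
Let $(V,S,H)$ be a $k$-chart. For all sufficiently small $G\in\CG$, the set $C=h(V\cap(S\times G))$ is an $A$-definable $k$-cone contained in $X$, and $F$ is fiber $\CL_A$-definable with respect to it. The points of $C$ of rank $k$ form the range of the chart. For sufficiently small $G$, an injective chart yields a strong cone, and finitely many $k$-charts with disjoint ranges yield disjoint cones.
\end{lemma}
\begin{proof}
By (I), $\CJ=V\cap(S\times G)$ is a uniform family of supercones with shell $V$. Since $\bigcap\CG$ is the set of generic tuples, compactness gives $H(\CJ)\sub\Gamma(F)$ for small $G$. It gives the last sentence in the same way. The claim on the range holds because $x$ and $h(g,x)$ have the same rank.
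\end{proof}

\begin{lemma}\label{exist}
Assume \textup{(O)}. Every $a\in X$ of rank $k$ lies in the range of a $k$-chart. If $|(a,F(a))|$ is less than some element of $\scl(A)$, the chart can be taken bounded.
\end{lemma}
\begin{proof}
Choose a coordinate projection $\sigma:M^n\to M^k$ with $\sigma a$ generic. By Corollary \ref{cor-small}, there are $g_0\in P^m$ and an $\CL_A$-definable $H=(h,h')$ with $H(g_0,\sigma a)=(a,F(a))$. We may arrange that $\sigma h(g,x)=x$ identically. By Lemma \ref{local}, there is an $\CL_{AP}$-definable $B\ni\sigma a$ with $H(g_0,x)\in\Gamma(F)$ for all generic $x\in B$. After lengthening $g_0$, we have $B=B'_{g_0}$ for an $\CL_A$-definable $B'$.

Let $V\sub B'$ be an $\CL_A$-definable cell that contains $(g_0,\sigma a)$ and on which $H$ is continuous. Its fibers are open, because $\sigma a$ is generic. By compactness, there is $G\in\CG$ such that $g_0$ belongs to
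\[
S=\{g\in P^m\cap\pi_m(V): H(g,V_g\cap G)\sub\Gamma(F)\}.
\]
Then $(V,S,H)$ is as required. For the last claim, we may assume that $|H(g_0,\sigma a)|<d(g_0)$ for an $\CL_A$-definable $d$. Choose $V$ so that $|H(g,x)|<d(g)$ on it.
\end{proof}

Recall that a \emph{pole} is an $\CL$-definable bijection between a bounded and an unbounded interval. Every expansion of a real closed field has one.

\begin{lemma}[Joining charts]\label{merge}
Let $(V_i,S_i,H_i)$, $i=1,2$, be $k$-charts. Assume that both are bounded, or that $\CM$ has a pole. Then the union of their ranges is the range of a single $k$-chart, which is bounded in the first case. It is injective if the given charts are injective and have disjoint ranges.
\end{lemma}
\begin{proof}
Assume first that both charts are bounded, and let $W_i$ be the base of $V_i$. Subtracting from each of the last $k$ coordinates the midpoint of the interval in which it ranges, we may assume that
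\[
V_i=\{(g,x): g\in W_i,\ |x_j|<\rho_{ij}(g,x_1,\dots,x_{j-1})\text{ for }j=1,\dots,k\},
\]
where the $\rho_{ij}$ are continuous and positive. The set $V_i$ is open in $W_i\times M^k$. Let $\varepsilon_i(g)$ be half the minimum of $1$ and the distance from $(g,0)$ to $(W_i\times M^k)\sm V_i$. This function is continuous and positive, and $V_{i,g}$ contains the closed cube of radius $\varepsilon_i(g)$ around $0$.

Let $W=W_1\times W_2\times M$. For $w=(g_1,g_2,t)\in W$, put $\varepsilon=\min\{\varepsilon_1(g_1),\varepsilon_2(g_2)\}$, and let $i=1$ if $t\le0$ and $i=2$ if $t\geq0$. Define
\[
V_w=\{x\in V_{i,g_i}: |x|<\varepsilon+|t|\},
\]
and let $H(w,x)$ be $H_i(g_i,x)$ with each coordinate truncated to $[-|t|,|t|]$.

The bounding functions of $V$ are $\pm\min\{\rho_{ij},\varepsilon+|t|\}$. At $t=0$, both choices of $i$ give the bounding functions $\pm\varepsilon$ and the value $H(w,x)=0$. So $V$ is a cell and $H$ is continuous on it.

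By boundedness, there are positive $\CL_A$-definable functions $t_i$ on $W_i$ such that $|x|<t_i(g)$ and $|H_i(g,x)|<t_i(g)$ for all $(g,x)\in V_i$. Fix $\CL_A$-definable points $g_i^0\in W_i$, and let
\[
S=\{(g,g_2^0,-t_1(g)):g\in S_1\}\cup\{(g_1^0,g,t_2(g)):g\in S_2\}.
\]
This set is $A$-definable and small over $A$, and it is a disjoint union of copies of $S_1$ and $S_2$. If $w\in S$ corresponds to $g\in S_i$, then $V_w=V_{i,g}$ and $H(w,-)=H_i(g,-)$. So $(V,S,H)$ has all the required properties.

Now assume that $\CM$ has a pole. By the monotonicity theorem, and since $\dcl(\emptyset)\preceq\CM$, there is an $\CL_\emptyset$-definable increasing homeomorphism $\tau$ from $M$ onto a bounded interval $(-e,e)$. Apply $\tau$ to the last $k$ coordinates of each $V_i$ and to the values of each $H_i$. This gives bounded charts for the map with graph $\tau(\Gamma(F))$. Join them as above. Truncation keeps all values in $(-e,e)^{n+r}$, so we can compose the result with $\tau^{-1}$.
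\end{proof}

By \cite{lp,ps}, $\CM$ is not linear if and only if it defines a real closed field on some interval, with the order of $\CM$.

\begin{lemma}\label{product}
Assume that $P$ is dense and $\CM$ is not linear. Then every $k$-chart has the same range as a $k$-chart whose cell has the form $W\times(0,e)^k$.
\end{lemma}
\begin{proof}
We may take the field to be $\CL_\emptyset$-definable and, after a translation, to have zero element $0$. Let $e$ be its unit and $\otimes$ its multiplication, which is continuous. For $0<s<e$, the map $y\mapsto s\otimes y$ is a bijection from $(0,e)$ onto $(0,s)$.

Let $(V,S,H)$ be a chart. Using the distance function as above, find a continuous $\CL_A$-definable $\rho:V\to(0,e)$ with $c+[0,\rho(g,c)]^k\sub V_g$ for all $(g,c)\in V$. Let $W$ be the cell $\{(g,c,s):(g,c)\in V,\ 0<s<\rho(g,c)\}$, and put
\[
S'=W\cap(S\times P^{k+1}),\qquad H'(g,c,s,y)=H\big(g,\,c+(s\otimes y_1,\dots,s\otimes y_k)\big).
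\]
Then $(W\times(0,e)^k,S',H')$ is a chart. Since $P$ is dense and $\rho$ is continuous, for each $g\in S$ the cubes $c+(0,s)^k$ with $(g,c,s)\in S'$ cover $V_g$. So the range is unchanged.
\end{proof}

\section{Structure theorem}\label{sec-str}

We can now prove the first two main results.

\begin{theorem}\label{thm-iff}
The following are equivalent.
\begin{enumerate}
\item Condition \textup{(O)} holds.
\item For every $A$, every $A$-definable map has a cone decomposition.
\item For every $A$, every $A$-definable subset of $M$ is a finite union of $A$-definable cones.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). By Lemmas \ref{exist} and \ref{chart-cone}, each point of the domain lies in a suitable $A$-definable cone. Apply compactness.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Let $U\sub M$ be $A$-definable and $a\notin\scl(A)$. Then $a$ lies in an $A$-definable cone $C=h(\CJ)$ contained in $U$ or in $M\sm U$. Comparing ranks shows that $C$ is a $1$-cone. If $a\in h(g,\CJ_g)$, then $I=h(g,V_g)$ is an $A$-interval containing $a$, and $I\sm\scl(A)\sub C$.
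\end{proof}

For the case where $\CM$ has no pole, we need a consequence of Edmundo's structure theorem for semi-bounded structures. Let $\Lambda$ be the ordered division ring of $\CL_\emptyset$-definable endomorphisms of $\la M,+\ra$. For $\lambda\in\Lambda^l$ and $x\in M^l$, write $\lambda x=\sum_j\lambda_j(x_j)$.

\begin{fact}[{\cite[Fact 1.6]{ed}}]\label{sbd}
Suppose that $\CM$ has no pole, and let $f:M^l\to M$ be $\CL_\emptyset$-definable. Then there are $d\in\dcl(\emptyset)$ and a finite $\Lambda_0\sub\Lambda^l$ such that every $x\in M^l$ satisfies $|f(x)-\lambda x|\le d$ for some $\lambda\in\Lambda_0$.
\end{fact}

\begin{theorem}[Structure Theorem]\label{thm-disjoint}
Assume \textup{(O)}, and let $F:X\sub M^n\to M^r$ be $A$-definable.
\begin{enumerate}
\item If $P$ is unbounded or $\CM$ has a pole, then $F$ has a decomposition into disjoint cones, with at most one $k$-cone for each $k=0,\dots,n$.
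\item If $P$ is dense and $\CM$ is not linear, then the cones in \textup{(1)} can be taken to be product cones.
\item If $\CM$ has no pole and $\dcl(A)$ contains a bound for $P$, then $F$ has a decomposition into disjoint cones.
\end{enumerate}
In particular, under \textup{(III)}, every $A$-definable map has a decomposition into disjoint cones.
\end{theorem}
\begin{proof}
The last sentence follows from (1), (3) and Lemma \ref{lem-O}(1).\smallskip

\noindent\textbf{(1).} We prove this under the weaker assumption that $\CM$ has a pole or all coordinates of points of $\Gamma(F)$ lie in the convex hull of $\scl(A)$. We use induction on the maximal rank $k$ of a point of $X$.

The points of $X$ of rank $k$ form a set that is type-definable over $A$. By Lemmas \ref{exist} and \ref{chart-cone} and compactness, it is the union of the ranges of finitely many $k$-charts. If there is no pole, these can be taken bounded. By Lemma \ref{merge}, it is then the range of one chart. Lemma \ref{chart-cone} turns this chart into a $k$-cone $C_k\sub X$. The set $X\sm C_k$ is $A$-definable and has no point of rank $k$, so the inductive hypothesis applies to it.\smallskip

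\noindent\textbf{(2).} Apply Lemma \ref{product} to the chart before using Lemma \ref{chart-cone}. The resulting family of supercones is $S'\times((0,e)^k\cap G)$.\smallskip

\noindent\textbf{(3).} Let $E$ be the convex hull of $\dcl(A)$, so that $P\sub E$. By Fact \ref{sbd}, $E$ is $\dcl$-closed and
\begin{equation}\label{eq-lin}
\dcl(Eu)=E+\Lambda u_1+\dots+\Lambda u_l\qquad\text{for all }u\in M^l.
\end{equation}
We prove the claim for $X\sub M^l\times E^{n-l}$, by induction on $l$. If $l=0$, then $F$ takes values in $E^r$ by Corollary \ref{cor-small}, and the proof of (1) applies.

Let $l>0$, and write points of $X$ as $(u,y)$ with $u\in M^l$. By Corollary \ref{cor-small} and \eqref{eq-lin}, for each such point there are a matrix $\lambda$ over $\Lambda$ and $d\in\dcl(A)$ with $|F(u,y)-\lambda u|<d$. By compactness, after partitioning $X$ we may assume that one $\lambda$ and one $d$ work throughout. Let
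\[
Z=\{(u,y,F(u,y)-\lambda u):(u,y)\in X\}\sub M^l\times E^{n-l+r}.
\]

Call $u$ \emph{free} if $\mu u\notin E$ for all non-zero $\mu\in\Lambda^l$. Suppose that $u,u'$ are free and that $\mu u,\mu u'$ have the same sign for all $\mu$. By \eqref{eq-lin}, they are $\dcl$-independent over $E$ and have the same $\CL$-type over $E$. For a tuple $z$ from $E$ we have $\scl(Az)\sub E$. So Lemma \ref{local}, applied over $Az$, shows that $(u,z)\in Z$ if and only if $(u',z)\in Z$. That is, $Z_u=Z_{u'}$. By compactness, there are non-zero $\mu_1,\dots,\mu_s\in\Lambda^l$ and a positive $d'\in\dcl(A)$ such that $Z_u$ is constant on each of the disjoint sets
\[
Q_\epsilon=\{u:\epsilon_i\mu_iu>d'\text{ for }i=1,\dots,s\},\qquad\epsilon\in\{\pm1\}^s.
\]

Partition each $Q_\epsilon$ into $\CL_A$-definable cells. Over such a cell $Q$, the set $X$ has the form $Q\times Y$, and $F(u,y)=\lambda u+F_0(y)$ for an $A$-definable $F_0:Y\sub E^{n-l}\to E^r$. By the case $l=0$, $F_0$ has a decomposition into disjoint cones. Let $h(\CJ)$ be one of them, with shell $V$, and let $\iota:Q'\to Q$ be an $\CL_A$-definable homeomorphism from an open cell. Then $Q\times h(\CJ)$ is a cone, given by the family $\CJ\times Q'$, the shell $V\times Q'$ and the map $(g,x,u')\mapsto(\iota(u'),h(g,x))$. Clearly $F$ is fiber $\CL_A$-definable with respect to it.

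The rest of $X$ is a finite disjoint union of $A$-definable sets, on each of which $|\mu_iu|\le d'$ for some fixed $i$. An invertible $\Lambda$-linear change of coordinates maps such a set into $M^{l-1}\times E^{n-l+1}$, and the inductive hypothesis applies.
\end{proof}

\subsection{Optimality of the Structure Theorem}
The number $n+1$ cannot be lowered. For $n\geq1$, let $X\sub M^n$ be the union of the sets
\[
X_k=(3k,\dots,3k)+\big((0,1)^k\times\{0\}^{n-k}\big),\qquad k=0,\dots,n.
\]
Each $X_k$ is open in $X$. So a $j$-cone in $X$ that meets $X_k$ has a point of rank $j$ there, and $j\le k$. On the other hand, $X_k$ has points of rank $k$ over any parameters. Hence every decomposition of $X$ contains a $k$-cone for each $k$. Non-linearity is necessary in Theorem \ref{thm-disjoint}(2), by \cite[Theorem 1.1]{el-prod}.

We next show that Assumption (II) was a real restriction.

\begin{prop}\label{notII}
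There is a dense $P\sub\R$ such that the theory of $\la\R,<,+,1,P\ra$ satisfies \textup{(I)} and \textup{(III)} but not \textup{(II)}.
\end{prop}
\begin{proof}
Let $\Theta$ be the tree in which every vertex has degree $\aleph_0$, and let $\Theta'$ be obtained from it by attaching one leaf. Let $\Omega$ be the disjoint union of $\aleph_0$ copies of each. Let $u$ be a vertex in a copy of $\Theta$, and let $v$ be the neighbor of a leaf. There are embeddings of $\Omega$ into itself, as an induced subgraph, one sending $u$ to $v$ and one sending $v$ to $u$.

Let $q:\R\to W=\R/\Q$ be the quotient map, and identify the vertices of $\Omega$ with $\Q$-linearly independent elements of $W$. Put
\[
\bar P=\{w,2w: w\text{ a vertex}\}\cup\{w+w':ww'\text{ an edge}\},\qquad P=q^{-1}(\bar P).
\]
Then $P$ is countable and dense, so (I) holds. Let $\mathcal W$ be the $\Q$-vector space $W$ with a predicate for $\bar P$. The two embeddings extend to embeddings of $\mathcal W$ into itself, so $u$ and $v$ satisfy the same existential formulas in $\mathcal W$.

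Every formula $\varphi(x)$ of $\la\R,<,+,1,P\ra$ is equivalent to a finite disjunction of formulas $\chi(x)\wedge\psi(qx)$, with $\chi$ an $\CL$-formula and $\psi$ a formula of $\mathcal W$. To see this, consider $\exists y\,(\chi(x,y)\wedge\psi(qx,qy))$, where we may assume that $\chi$ defines a linear cell. If the cell is the graph of an affine function, substitute that function for $y$. Otherwise, as the fibers of $q$ are dense, the formula is equivalent to $\exists y\,\chi(x,y)\wedge\exists w\,\psi(qx,w)$. This procedure turns the formulas in (II) into disjunctions in which every $\psi$ is existential.

For (III), work in an elementary extension of the two-sorted structure $\la\R,\mathcal W,q\ra$. An $A$-definable set is a finite union of sets $D\cap q^{-1}(\Psi)$, with $D$ an $\CL_A$-definable linear cell. Such a $D$ is open in a coset of a subspace $N$ given by rational equations, and $N\cap(\ker q)^n$ is dense in $N$. So $D\cap q^{-1}(\Psi)$ is empty or dense in $D$, and its closure is $\CL_A$-definable.

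Finally, $qx$ is a vertex if and only if $x,2x\in P$. Two vertices $qx,qy$ are equal or adjacent if and only if $x+y\in P$, and equal if and only if $x-y+P=P$. So the set $X$ of all $x$ such that $qx$ is the neighbor of a leaf is $\emptyset$-definable. Under (II), it would be a boolean combination of $\CL_\emptyset$-conditions on $x$ and existential conditions on $qx$. These do not distinguish large $a\in q^{-1}(u)$ from large $b\in q^{-1}(v)$. But $a\notin X$ and $b\in X$.
\end{proof}

\section{Strong structure theorem}\label{sec-strong}

In this section we assume (III). We recall the property introduced in \cite[Section 5.3]{egh}.\medskip

\noindent\textbf{Choice Property.} Let $h:Z\sub M^{n+k}\to M^l$ be $\CL_A$-definable and continuous, and let $S\sub M^n$ be $A$-definable and small. Then there are finitely many continuous $\CL_A$-definable maps $h_i$ and $A$-definable sets $X_i\sub M^{m+k}$ with $\pi_m(X_i)$ small, such that for every $a\in M^k$, each $h_i(-,a)$ is injective on $X_{i,a}$, and $h(S\cap Z_a,a)=\bigcup_ih_i(X_{i,a},a)$.\medskip

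We compare it with the following condition.
\begin{itemize}
\item[(CB)] For every $A$ and every tuple $a$, there is a tuple $c$ from $\scl(A)\cap\wdcl(Aa)$ with $\dim(a/Ac)=\rank(a/A)$.
\end{itemize}

\begin{theorem}[Strong Structure Theorem]\label{thm-strong}
Assume \textup{(III)}. The following are equivalent.
\begin{enumerate}
\item Condition \textup{(CB)} holds.
\item The Choice Property holds.
\item For every $A$, every $A$-definable set is a finite union of $A$-definable strong cones.
\item For every $A$, every $A$-definable map has a decomposition into disjoint strong cones.
\end{enumerate}
If $\CM$ has a pole, then in \textup{(4)} one $k$-cone for each $k$ suffices.
\end{theorem}
\begin{proof}
(1)$\Leftrightarrow$(2). Consider the statement:
\begin{itemize}
\item[$(*)$] If $b$ is a tuple from $\scl(Aa)$, then there is a tuple $c$ from $\scl(A)\cap\wdcl(Aab)$ such that $b$ is in $\dcl(Aac)$.
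\end{itemize}
Applying (CB) to $ab$ gives $(*)$, by additivity of dimension. Applying $(*)$ to a basis of a tuple over $AP$ and its remaining coordinates gives (CB). The Choice Property gives $(*)$: write $b=h(g,a)$ with $g$ from $P$, and let $c\in X_{i,a}$ be the unique point with $h_i(c,a)=b$, for a suitable $i$.

Conversely, assume $(*)$. By compactness and cell decomposition, the set of all $(a,b)$ with $b\in h(S\cap Z_a,a)$ is a finite union of $A$-definable sets $N_i$ on which $b=h_i(\gamma_i(a,b),a)$. Here $\gamma_i$ is $A$-definable with small image, and $h_i$ is $\CL_A$-definable and continuous. The sets $X_i=\{(\gamma_i(a,b),a):(a,b)\in N_i\}$ are as required.\smallskip

(4)$\Rightarrow$(3) is trivial.\smallskip

(3)$\Rightarrow$(1). Let $k=\rank(a/A)$. Then $a$ lies in an $A$-definable set of the form $f(P^m\times M^k)$, all of whose points have rank at most $k$. A strong cone $h(\CJ)$ that is contained in this set and contains $a$ must be a $k$-cone. If $a=h(g,x)$ with $(g,x)\in\CJ$, then $c=g$ witnesses (CB).\smallskip

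(1)$\Rightarrow$(4). Let $F:X\to M^r$ be $A$-definable, and let $k$ be the maximal rank over $A$ of a point of $X$. It suffices to cover the points of rank $k$ by the ranges of finitely many injective $k$-charts, with these ranges disjoint. Indeed, we can then apply Lemma \ref{chart-cone} and induction on $k$. If there is a pole, we first join the charts by Lemma \ref{merge}.

Apply (CB) to $(a,F(a))$, for each $a\in X$ of rank $k$. By compactness, we may partition $X$ and discard points of smaller rank so as to assume that
\[
(a,F(a))=H(\gamma(a),\sigma a)\qquad\text{for all }a\in X.
\]
Here $\sigma:M^n\to M^k$ is a coordinate projection, $\gamma$ is an $A$-definable map whose image $S$ is small over $A$, and $H=(h,h')$ is $\CL_A$-definable with $\sigma h(c,x)=x$. Then $h$ maps the set $Y=\{(\gamma(a),\sigma a):a\in X\}$ bijectively onto $X$.

Let $c\in S$, and let $x\notin Y_c$ be generic. By Lemma \ref{local}, $x\notin cl(Y_c\cap G)$ for all sufficiently small $G\in\CG$. By compactness, one $G$ works for all such $(c,x)$. So, for $c\in S$ and generic $x$,
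\begin{equation}\label{eq-K}
x\in Y_c\iff x\in cl(Y_c\cap G).
\end{equation}
By Lemma \ref{lem-O}(1), $cl(Y_c\cap G)$ is $\CL_{AP}$-definable. Its canonical parameter in $\CM$ therefore lies in $\scl(A)\cap\wdcl(Ac)$. By compactness, after partitioning $S$ and appending this parameter to $c$, we may assume that $cl(Y_c\cap G)=K_c$ for a single $\CL_A$-definable set $K$.

Partition $K$ into $\CL_A$-definable cells on which $H$ is continuous. For each of these cells $V$ that has open fibers and whose base $W$ meets $S$, the triple $(V,S\cap W,H)$ is a chart, by \eqref{eq-K}. Since $h$ is injective on $Y$, these charts are injective and have disjoint ranges. If $a\in X$ has rank $k$, then $\sigma a$ is generic, so $(\gamma(a),\sigma a)$ lies in one of these cells.
\end{proof}

\section{Strong cones versus canonical bases}\label{sec-cb}

We now relate (CB) to a property of $T$ alone. It is the intersection property of \cite{ad} for $\dcl$-independence.

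\begin{defn}\label{def-wcb}
The theory $T$ has \emph{weak canonical bases} if the following holds in every model. For every tuple $a$ and all $\dcl$-closed sets $C_1,C_2\sub B$,
\[
\dim(a/C_1)=\dim(a/C_2)=\dim(a/B)\ \Longrightarrow\ \dim(a/C_1\cap C_2)=\dim(a/B).
\]
\end{defn}

It suffices to check this when the $C_i$ are finitely generated and $B=\dcl(C_1C_2)$.

\begin{theorem}\label{thm-T}
The following are equivalent.
\begin{enumerate}
\item $T$ has weak canonical bases.
\item The conditions of Theorem \ref{thm-strong} hold in every $\WM$ satisfying \textup{(I)} and \textup{(III)}.
\item In a sufficiently saturated dense pair of models of $T$, every $\emptyset$-definable set is a finite union of strong cones, definable with arbitrary parameters.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). We verify (CB). Choose a tuple $c$ from $\scl(A)$ with $\dim(a/c)=\rank(a/A)$ and $\dim(c)$ minimal. If $c'$ has the same type as $c$ over $Aa$ in $\WM$, then $c'$ has the same properties. By (1) and minimality, $\dcl(c)\cap\dcl(c')$ has dimension $\dim(c)$, so $c'$ is in $\dcl(c)$. The type of $c$ over $Aa$ thus has boundedly many realizations, and hence finitely many. As $M$ is ordered, $c$ is in $\wdcl(Aa)$.\smallskip

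(2)$\Rightarrow$(3) is clear.\smallskip

(3)$\Rightarrow$(1). Choose $A$ such that every $\emptyset$-definable set is a finite union of $A$-definable strong cones. We may assume that $A\sm P$ is $\dcl$-independent over $P$. Let $a$, $C_i=\dcl(c_i)$ and $B=\dcl(c_1c_2)$ satisfy the hypothesis of Definition \ref{def-wcb} in some model of $T$, and let $k=\dim(a/B)$. Let $b$ be a basis of $B$ over $\emptyset$, and $a'$ a basis of $a$ over $B$. Then $a$ is in $\dcl(a'c_i)$ for $i=1,2$.

Let $p$ be an heir over $\dcl(A)$ of the $\CL$-type of $ba'$ over the model $\dcl(\emptyset)$. Its realizations are $\dcl$-independent over $A$. By density of $P$, (I) and saturation, we may assume that $ba'$ realizes $p$ in $M$, with $b$ in $P$ and $a'$ generic over $A$. Then $B\sub P$, and $a$ has rank $k$ over both $\emptyset$ and $A$.

So $a$ lies in a $\emptyset$-definable set $f(P^m\times M^k)$. As in Theorem \ref{thm-strong}, (3)$\Rightarrow$(1), we obtain $c$ from $\scl(A)\cap\wdcl(Aa)$ with $\dim(a/Ac)=k$. By (III), $\wdcl(Aa'c_i)=\dcl(Aa'c_i)$, so $c$ is in this set. Since $a'$ is independent over $AP$ and $c$ is in $\dcl(AP)$, it follows that $c$ is in $\dcl(Ac_i)$ for $i=1,2$.

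Hence there are a tuple $e$ from $A$, $\CL_\emptyset$-definable maps $f_1,f_2$, and an $\CL_\emptyset$-definable family $\{Y_t\}$ of sets of dimension at most $k$, such that
\[
f_1(e,c_1)=f_2(e,c_2)\quad\text{and}\quad a\in Y_{e,f_1(e,c_1)}.
\]
As $p$ is an heir, the same holds for some $e$ from $\dcl(\emptyset)$. Then $f_1(e,c_1)$ is in $C_1\cap C_2$, and $\dim(a/C_1\cap C_2)\le k$.
\end{proof}

\subsection{The real exponential field}
Let $T_{\exp}$ be the theory of $\R_{\exp}$, which is o-minimal \cite{wi}. In a model of it, let $C$ be $\dcl$-closed, and let $N\supseteq C$ be a $\Q$-subspace of finite dimension over $C$. Put
\[
\delta(N/C)=\td(N\cup\exp(N)/C)-\dim_\Q(N/C).
\]
This function is submodular in $N$.

\begin{fact}\label{fact-exp}$ $
\begin{enumerate}
\item \textup{(\cite{wi}, \cite[Theorem 4.2]{jw})} The operator $\dcl$ is exponential-algebraic closure. In particular, if $a'$ is a basis of $a$ over $C$, then $a$ extends to a tuple $z=(a',z')$ which satisfies a system of equations $p_j(z,\exp z)=0$, one for each coordinate of $z'$, where the $p_j$ are polynomials over $C$ and the Jacobian of the system with respect to $z'$ is non-singular at $z$.
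\item \textup{(\cite{ax}, \cite[Theorem 1.2]{ki})} $\delta(N/C)\geq\dim(N/C)$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{thm-exp}
The theory $T_{\exp}$ has weak canonical bases.
\end{theorem}
\begin{proof}
Let $a\in M^n$ have dimension $k$ over each of $C_1,C_2\sub B$, where $B$ is finitely generated and the model is sufficiently saturated. We write $\la z\ra$ for the $\Q$-span of $z$.\smallskip

\noindent\textbf{Step 1.} Let $C$ be one of $C_1,C_2,B$. By Fact \ref{fact-exp}(2), $\delta(N/C)\geq k$ whenever $N$ contains the coordinates of $a$. Call such an $N$ a \emph{$C$-hull} if $\delta(N/C)=k$. In that case $\dim(N/C)=k$, so $N\sub\dcl(Ca)$.

Hulls exist; compare \cite[Theorem 1.3]{ki}. Take $z$ as in Fact \ref{fact-exp}(1), and consider the K\"ahler differentials of $C(z,\exp z)$ over $C$. The forms $d\exp(z_j)/\exp(z_j)-dz_j$ span a space of dimension at most $\dim_\Q((C+\la z\ra)/C)$, since they satisfy every integer linear relation that the $z_j$ satisfy modulo $C$. Modulo these forms, the Jacobian condition shows that the $k$ differentials $da'_j$ span the whole space. Hence $\delta((C+\la z\ra)/C)\le k$.

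By submodularity, the intersection of two $C$-hulls is a $C$-hull. So there is a least one, $N_C$.\smallskip

\noindent\textbf{Step 2.} \emph{Let $C=C_i$, and let $z$ be a linear basis of $N_C$ over $C$. Then $z$ is a linear basis of $N_B$ over $B$, and $C(z,\exp z)$ is linearly disjoint from $B$ over $C$.}

Since $\dim(a/C)=\dim(a/B)$, we have $\dcl(Ca)\cap B=C$. So $z$ is linearly independent over $B$, and
\[
k\le\delta((B+\la z\ra)/B)\le\delta(N_C/C)=k.
\]
Thus $B+\la z\ra$ is a $B$-hull, and $C(z,\exp z)$ is algebraically independent from $B$ over $C$. As $C$ is relatively algebraically closed in $M$, this extension of $C$ is regular, and linear disjointness follows.

Write $N_B=B+\la z'\ra$, with $z'$ a linearly independent tuple from $\la z\ra$. The coordinates of $a$ lie in $(B+\la z'\ra)\cap(C+\la z\ra)=C+\la z'\ra$. By algebraic independence, $\delta((C+\la z'\ra)/C)=\delta(N_B/B)=k$. Minimality of $N_C$ now gives $\la z'\ra=\la z\ra$.\smallskip

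\noindent\textbf{Step 3.} By Step 2, we can choose bases $z^i\in M^m$ of $N_{C_i}$ over $C_i$ such that $z^2=z^1+b$ with $b\in B^m$. There are then a rational matrix $Q$ and $\alpha^i\in C_i^n$ with
\[
a=Qz^1+\alpha^1=Qz^2+\alpha^2.
\]
Let $V_i$ be the Zariski locus of $(z^i,\exp z^i)$ over $B$. It has dimension $m+k$, and by Step 2 it is defined over $C_i$. Let
\[
Z_i=\{x\in M^m:(x,\exp x)\in V_i\},
\]
and let $Z_i^\circ$ be the set of points of $Z_i$ having a neighborhood that meets $Z_i$ in dimension at most $k$. Then $Z_i^\circ$ is $\CL_{C_i}$-definable and has dimension at most $k$.

If $x\in Z_i$ is linearly independent over $B$, then $\dim(x/B)\le k$, by Fact \ref{fact-exp}(2). By compactness, $Z_i$ has dimension at most $k$ outside finitely many hyperplanes $\sum_jq_jx_j=\beta$, with $q\in\Q^m\sm\{0\}$ and $\beta\in B$. None of them contains $z^i$, so $z^i\in Z_i^\circ$.

The map $(x,y)\mapsto(x+b,\,y\cdot\exp b)$, taken coordinatewise, sends $V_1$ onto $V_2$. So $Z_2=Z_1+b$ and $Z_2^\circ=Z_1^\circ+b$. Since $\alpha^1=Qb+\alpha^2$, we get
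\[
Y:=QZ_1^\circ+\alpha^1=QZ_2^\circ+\alpha^2.
\]
This set contains $a$, has dimension at most $k$, and is definable over both $C_1$ and $C_2$. Its canonical parameter lies in $C_1\cap C_2$. Hence $\dim(a/C_1\cap C_2)\le k$.
\end{proof}

\subsection{Counterexamples over fields}
The translation in Step 3 uses that $\exp$ is globally definable. The next proposition shows that local definability is not enough.

\begin{prop}\label{prop-Phi}
Let $\mathcal R$ be an o-minimal expansion of $\la\R,<,+,1\ra$ whose theory has weak canonical bases. Let $\Phi:(r,\infty)\to\R$ be continuous. Suppose that the restriction $\Delta$ of $(x,x')\mapsto\Phi(x')-\Phi(x)$ to some open neighborhood of the diagonal is definable in $\mathcal R$. Then $\Phi$ is definable in $\mathcal R$ on some interval $(r',\infty)$.
\end{prop}
\begin{proof}
Naming constants preserves weak canonical bases, so we name all reals. In a saturated elementary extension, choose $b=(b_1,b_2)$ with $b_1>\R$ and $b_2>\dcl(b_1)$. Choose $b_1'>b_1$ infinitesimally close to $b_1$ relative to $\dcl(b)$, and then $a_1>b_1'$ infinitesimally close to $b_1'$ relative to $\dcl(b,b_1')$. Put
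\[
b_2'=b_2+\Delta(b_1,b_1'),\qquad a_2=b_2+\Delta(b_1,a_1)=b_2'+\Delta(b_1',a_1),
\]
and let $b'=(b_1',b_2')$ and $a=(a_1,a_2)$. Then $a$ has dimension $1$ over each of $b$, $b'$ and $bb'$. Since $\dim(a,b_1)=3$, we have $\dim(a)=2$. So there is $c\in\dcl(b)\cap\dcl(b')$ with $c\notin\R$. Write $c=v(b')$, with $v$ definable over $\R$.

The equation $v(x,b_2+\Delta(b_1,x))=c$ is over $b$ and holds for $x=b_1'$. So it holds on an interval with left endpoint $b_1$. Since $\dim(b)=2$, the function $v$ is continuous at $b$, and so $v(b)=c$.

Every $\R$-definable set containing $b$ contains a region $U=\{(x,y):x>r',\ y>\psi(x)\}$, with $r'\geq r$ real and $\psi$ continuous and $\R$-definable. So we can find such a region with the following properties.
\begin{itemize}
\item $v$ is continuous on $U$.
\item For each $(x,y)\in U$, we have $v(s,y+\Delta(x,s))=v(x,y)$ for all $s>x$ close enough to $x$.
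\item The functions $v(x,-)$ on $U_x$ are all constant or all injective.
\end{itemize}

We now work in $\R$. Let $r'<x<x'$. For all large $y$, the arc $s\mapsto(s,y+\Phi(s)-\Phi(x))$, $s\in[x,x']$, lies in $U$. Along it, $v$ is continuous and locally constant to the right, hence constant. So
\[
v(x,y)=v(x',y+\Phi(x')-\Phi(x))\qquad\text{for all large }y.
\]
If the $v(x,-)$ were constant, then $v$ would be constant on $U$, contradicting $c\notin\R$. So they are injective. Then $\Phi(x')-\Phi(x)$ is the unique $z$ such that $v(x,y)=v(x',y+z)$ for all large $y$, which defines $\Phi$ on $(r',\infty)$.
\end{proof}

\begin{cor}\label{cor-examples}$ $
\begin{enumerate}
\item Let $\CM\models T_{\exp}$, and let $\WM$ satisfy \textup{(I)} and \textup{(III)}. Then $\WM$ has the Choice Property, and every $A$-definable subset of $M^n$ is a disjoint union of at most $n+1$ $A$-definable strong cones.
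\item Let $T$ be the theory of $\R_{\rm an,exp}$, or of a polynomially bounded o-minimal expansion of the real field that defines $\exp|_{[0,1]}$, such as $\R_{\rm an}$. Then a sufficiently saturated dense pair of models of $T$ has a $\emptyset$-definable set that is not a finite union of strong cones. In particular, the Choice Property fails.
\end{enumerate}
\end{cor}
\begin{proof}
Statement (1) follows from Theorems \ref{thm-exp}, \ref{thm-T} and \ref{thm-strong}. For (2), by Theorem \ref{thm-T} it suffices to find a function $\Phi$ that contradicts Proposition \ref{prop-Phi}.

In the polynomially bounded case, take $\Phi=\log$. The function $\log(x'/x)$ is definable for $1/2<x'/x<2$, whereas $\log$ is not definable on any interval $(r',\infty)$.

For $\R_{\rm an,exp}$, take $\Phi(x)=\int_0^xe^{t^2}dt$. It is not definable in this structure \cite[Section 5]{dmm}. Since its restrictions to bounded intervals are definable, it is not definable on any interval $(r',\infty)$. But for $x>1$ and $|s|<1$,
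\[
\Phi(x+s/x)-\Phi(x)=\frac{e^{x^2}}{x}\int_0^se^{2t+t^2/x^2}\,dt,
\]
and the last integral is a restricted analytic function of $(s,1/x)$.
\end{proof}

Together with \cite{egh2}, this shows that the Strong Structure Theorem for dense pairs alternately holds and fails along the chain of expansions
\[
\la\R,<,+,\cdot\ra,\qquad\la\R,<,+,\cdot,\exp|_{[0,1]}\ra,\qquad\R_{\exp},\qquad\R_{\rm an,exp}.
\]

\end{document}
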